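\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\def\GK{{\rm GK}}
\def\ad{{\rm ad}\,}
\def\gr{{\rm gr}\,}
\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}\,}
\def\s{\sigma}
\def\G{\Gamma}
\def\D{\Delta}
\def\CQ{{\cal Q}}

\begin{document}

\title{Dixmier's Problem 6 for Domains of\\ Gelfand-Kirillov Dimension Less Than Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dixmier's sixth problem asks, in effect, whether an inner derivation
$\ad f(a)$ with $\deg f>1$ can have a nonzero eigenvalue. Bavula showed
that it cannot if the algebra has a filtration whose associated graded
algebra is a commutative domain.

Over an algebraically closed field $K$ of characteristic zero, we obtain
the same conclusion for {\em every} domain of Gelfand-Kirillov dimension
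$<4$. More precisely, if $\ad h$ has a nonzero eigenvalue in such a domain,
then the centralizer of $h$ is commutative and $K(h)$ is algebraically
closed in its field of fractions. We deduce that every noncommutative
domain of dimension $<3$ satisfies Bavula's homogeneous centralizer
condition. The bounds $4$ and $3$ in these two statements on centralizers
are optimal.

In arbitrary dimension, Bavula's theorem is extended to the Weyl skew
fields and to similar division rings. On the other hand, we construct a
domain of subexponential growth containing a generic element whose square
is strongly semi-simple.
\end{abstract}

\section{Introduction}

Throughout, the ground field $K$ is algebraically closed and has
characteristic zero. We write $\GK(A)$ for the Gelfand-Kirillov dimension of
a $K$-algebra $A$, and $Z(A)$ for its centre. A domain $A$ with
$\GK(A)<\infty$ is an Ore domain \cite{KL}, and $Q(A)$ denotes its division
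ring of fractions.

An element $a\in A$ determines the derivation $\ad a:x\mapsto ax-xa$ and
three subalgebras: the centralizer $C(a)$, the union $N(a)$ of the kernels
of the powers of $\ad a$, and the sum $D(a)$ of the eigenspaces of $\ad a$.
A non-central element $a$ is called
\begin{enumerate}
\item {\em nilpotent} if $N(a)\neq C(a)=D(a)$ ({\em strongly} if $N(a)=A$,
{\em weakly} otherwise);
\item {\em semi-simple} if $D(a)\neq C(a)=N(a)$ ({\em strongly} if $D(a)=A$,
{\em weakly} otherwise);
\item {\em generic} if $N(a)=C(a)=D(a)$.
\end{enumerate}
Let $\D_1(A),\ldots,\D_5(A)$ be the sets of strongly nilpotent, weakly
nilpotent, strongly semi-simple, weakly semi-simple and generic elements.
Dixmier \cite{Dix} showed that they partition the non-scalar elements of the
first Weyl algebra $A_1$, and he posed the following question.

{\bf Dixmier's problem 6}. {\em Is every non-constant polynomial in a
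generic element of $A_1$ again generic?}

Joseph \cite{Jos} answered it affirmatively. Bavula \cite{Bav} found a short
proof and isolated the essential point: for $f\in K[t]$ of degree $>1$, the
derivation $\ad f(a)$ should have no nonzero eigenvalue. He proved this for
all algebras $B=\bigcup_{i\geq 0}B_i$ such that $\gr B$ is a commutative
domain \cite[Theorem 1.1]{Bav}, and derived it for various factors of
enveloping algebras of solvable Lie algebras. Our main result requires no
filtration and no finiteness condition other than a bound on the dimension.

\begin{theorem}\label{main}
Let $A$ be a domain with $\GK(A)<4$.
\begin{enumerate}
\item If $h\in A$ and $\ad h$ has a nonzero eigenvalue, then $C(h)$ is
commutative. Its field of fractions has transcendence degree at most $2$
over $K$, and $K(h)$ is algebraically closed in this field.
\item For all $a\in A$ and all $f\in K[t]$ of degree $>1$, the derivation
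$\ad f(a)$ has no nonzero eigenvalue.
\end{enumerate}
\end{theorem}

Statement 1 fails in dimension $4$: in $A_1\otimes A_1$ the centralizer of
$x\partial\otimes 1$ contains $1\otimes A_1$. The closest results on
centralizers known to us are the following. Bell and Small \cite{BS} proved
that centralizers of non-scalar elements are commutative in affine non-PI
domains of dimension $2$, and Bell \cite{Bell1} treated the division
subalgebras of $Q(A)$ for $\GK(A)<3$. In affine Noetherian complex domains
of dimension $3$, Bell \cite{Bell2} proved that the centralizer of an element
not algebraic over the centre of $Q(A)$ satisfies a polynomial identity.

{\sc Definition} \cite{Bav}. A noncommutative algebra $A$ satisfies the
{\bf commutative centralizer condition} ({\em ccc}) if $C(a)$ is commutative
for all $a\notin Z(A)$. It satisfies the {\bf homogeneous centralizer
condition} ({\em hcc}) if $A\backslash Z(A)=\bigcup_{i=1}^5\D_i(A)$ and, for
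each $a\notin Z(A)$, one of the following holds:
\begin{enumerate}
\item $C(a)\backslash Z(A)$ lies in one of the sets $\D_1(A)$, $\D_2(A)$,
$\D_5(A)$;
\item $C(a)$ contains a semi-simple element $h$, and all its non-central
elements outside $K^*h+Z(A)$ are generic.
\end{enumerate}

The second main result of Bavula \cite[Theorem 1.3]{Bav} establishes the
{\em hcc} for noncommutative algebras of dimension $<3$ that embed in a
division ring with the {\em ccc}. The embedding is unnecessary.

\begin{theorem}\label{hcc}
Every noncommutative domain $A$ with $\GK(A)<3$ satisfies the hcc. Moreover,
either all its non-central elements are generic, or $Z(A)=K$ and $A$
satisfies the ccc. If $\deg f>1$, $a\in\D_i(A)$ and $f(a)\notin Z(A)$, then
$$f(a)\in\D_i(A)\;\;{\it for}\;\; i=1,2,\qquad
f(a)\in\D_5(A)\;\;{\it for}\;\; i=3,4,5.$$
\end{theorem}

The {\em hcc} can fail in dimension $3$ (Section \ref{Shcc}). The next
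result has no restriction on the dimension.

\begin{theorem}\label{filt}
Let $B=\bigcup_{i\geq 0}B_i$ be a filtered algebra such that $\gr B$ is a
domain, and let $f\in K[t]$ have degree $d>1$.
\begin{enumerate}
\item Let $a\in B\backslash B_0$ have leading term $\bar a\in\gr B$. If every
homogeneous element of $\gr B$ that commutes with $\bar a^{\,d}$ commutes
with $\bar a$, then $\ad f(a)$ has no nonzero eigenvalue in $B$.
\item If $\gr B$ is commutative and finitely generated then, for every
$a\in Q(B)$, the derivation $\ad f(a)$ has no nonzero eigenvalue in $Q(B)$.
\end{enumerate}
\end{theorem}

Statement 1 is a mild extension of \cite[Theorem 2.1]{Bav}, where $\bar a$
is central. Statement 2 applies to the division rings of all Weyl algebras,
of enveloping algebras of finite dimensional Lie algebras, and of rings of
differential operators on smooth irreducible affine varieties.

One might hope that Theorem \ref{main}.(2) holds for all domains without
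free subalgebras, or at least for those of subexponential growth. This is
false.

\begin{theorem}\label{counter}
There is a domain $A$ with two generators $a,b$ and growth at most
$e^{O(\sqrt n)}$ in which $[a^2,b]=-b$, the element $a$ is generic, and
$a^2$ is strongly semi-simple. It has a filtration such that $\gr A$ is a
domain with $K$ as its component of degree zero.
\end{theorem}

Thus the analogue of Dixmier's problem 6 has a negative answer for domains
of subexponential growth, and the commutativity of $\gr B$ cannot simply be
deleted from Bavula's theorem. We have not been able to decide whether
Theorem \ref{main}.(2) holds for all domains with $4\leq\GK(A)<\infty$.

{\it Remark}. Let $A$ be an algebra over an arbitrary field of
characteristic zero with algebraic closure $K$. As in \cite{Bav}, eigenvalues
and types are then defined by means of $\overline A=K\otimes A$. Centres and
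centralizers commute with field extensions, so Theorem \ref{main}.(2) and
Theorem \ref{hcc} carry over to $A$ whenever $\overline A$ is a domain. It
is not enough that $A$ be a domain. In
$\mathbb H\otimes_{\mathbb R}A_1(\mathbb R)$ the element
$a={\bf i}x+{\bf j}\partial$ has $a^2=-x^2-\partial^2-{\bf k}$, and
$\ad a^2$ has the eigenvalues $\pm 2\sqrt{-1}$.

The proof of Theorem \ref{main} has two parts. An eigenvector of $\ad h$
gives an automorphism $\s$ with $\s(h)=h+1$, and a growth estimate places
any finite subset of $C(h)$ in a $\s$-stable division algebra that is finite
over a field of transcendence degree $\leq 1$ over $K(h)$. Tsen's theorem
does not apply to a curve over $K(h)$. We show instead that no nonzero
Brauer class on such a curve is invariant under $\s$.

\section{A Growth Alternative for Products of Subspaces in a Division
Algebra}\label{Sgrowth}

In this section $k$ is any field of characteristic zero. Proposition
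\ref{gap} is a variant of the gap theorem of Artin and Stafford \cite{AS}
and Smoktunowicz \cite{Smok} for graded domains. We cannot quote that
theorem, since our automorphism will not be $k$-linear. The use of generic
linear combinations of generators is an idea of Smoktunowicz (see also
\cite{Bell1}); here it is combined with a one-sided rank estimate in the
spirit of Zhang \cite{Zh}.

Let $\theta$ be an automorphism of a field $k'$. The skew polynomial ring
$\Lambda=k'[T;\theta]$ is a left and right Ore domain. Let $\CQ$ be its
division ring of fractions. The {\em rank} of a left $\Lambda$-module $P$ is
$\dim_\CQ(\CQ\otimes_\Lambda P)$.

\begin{lemma}\label{rank}
If $X$ is a finite dimensional $k'$-subspace of a left $\Lambda$-module,
then the rank of $\Lambda X$ is at most $\dim_{k'}(X+TX)-\dim_{k'}X$.
\end{lemma}

{\it Proof}. Write $X+TX=X\oplus Y$. The image of $X$ in
$\Lambda X/\Lambda Y$ is $T$-stable, so this module is finite dimensional
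over $k'$ and has rank zero. The rank of $\Lambda Y$ is at most
$\dim_{k'}Y$. $\Box$

\begin{proposition}\label{gap}
Let $E$ be a division $k$-algebra. Let $W_0,W_1,\ldots$ be finite dimensional
subspaces, each of which contains $1$ and generates $E$ as a division
$k$-algebra. Put $X_0=k$ and $X_n=W_1\cdots W_n$. Then at least one of the
following holds.
\begin{enumerate}
\item There is $c>0$ such that $\dim_kW_0X_n-\dim_kX_n\geq cn$ for all $n$.
\item $E$ is finite dimensional over its centre, and the centre is a finitely
generated extension of $k$ of transcendence degree $\leq 1$.
\end{enumerate}
\end{proposition}

{\it Proof}. We may assume that $\dim_kE=\infty$. Put $W=W_0$.

{\it Step 1. There are a field $k'\supseteq k$, a $k$-automorphism $\theta$
of $k'$, an integer $j\geq 1$ and a left $\Lambda$-module structure on the
$k'$-space $P=k'\otimes_kE$ such that:}
\begin{itemize}
\item[(a)] {\it $T$ commutes with right multiplication by $E$;}
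\item[(b)] {\it $T(k'\otimes X)\subseteq k'\otimes W^jX$ for every subspace
$X\subseteq E$;}
\item[(c)] {\it the elements $T^n(1)$, $n\geq 0$, are linearly independent
over $k'$.}
\end{itemize}

Case A: some $W^j$ contains an element $t$ transcendental over $k$. Take
$k'=k$ and $\theta={\rm id}$, and let $T$ be left multiplication by $t$.

Case B: there is no such element. Then $\bigcup_nW^n$ is an algebraic domain,
hence a division ring, hence equal to $E$. So $W^n\neq W^{n-1}$ for all
$n\geq 1$. Choose a basis $w_1,\ldots,w_e$ of $W$. Let $k'$ be the field of
rational functions over $k$ in variables $s_{i,l}$, where $i\in\mathbb Z$
and $1\leq l\leq e$. Put $j=1$ and
$$\theta(s_{i,l})=s_{i+1,l},\qquad
T(\alpha\otimes x)=\sum_l s_{0,l}\,\theta(\alpha)\otimes w_lx.$$
Properties (a) and (b) are clear, and
$$T^n(1)=\sum s_{0,l_0}\cdots s_{n-1,l_{n-1}}\otimes
w_{l_0}\cdots w_{l_{n-1}}.$$
The monomials in this sum are linearly independent over $k$. So $T^n(1)$
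lies in $k'\otimes W^n$ but not in $k'\otimes W^{n-1}$, which gives (c).

{\it Step 2. If the $(\CQ,E)$-bimodule $M=\CQ\otimes_\Lambda P$ is infinite
dimensional over $\CQ$, then statement 1 holds.}

Let $M_n$ be the $\CQ$-span of the image of $X_n$ in $M$. By (c),
$M_0\neq 0$. Suppose that $M_{n+1}=M_n$, that is, $M_nW_{n+1}\subseteq M_n$.
Right multiplication by a nonzero element of $E$ is an injective
$\CQ$-linear map and $\dim_\CQ M_n<\infty$. Hence
$\{x\in E\,|\,M_nx\subseteq M_n\}$ is a division subalgebra. It contains
$W_{n+1}$, so it equals $E$. Then $M_n=M$, a contradiction. Therefore
$\dim_\CQ M_n>n$ for all $n$.

Write $WX_n=X_n\oplus Y$. By induction on $j$, we have
$W^jX_n=X_n+W^{j-1}Y$. Now Lemma \ref{rank} and (b) give
$$n<\dim_\CQ M_n\leq\dim_kW^jX_n-\dim_kX_n\leq
(\dim_kW^{j-1})(\dim_kY),$$
as required.

{\it Step 3. If $\dim_\CQ M<\infty$, then statement 2 holds.}

In Case A we have $M=E$ and $\CQ=k(t)$. Right multiplication embeds $E$ in a
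matrix algebra over $k(t)$. By Kaplansky's theorem, $E$ is finite dimensional
over its centre $Z$. The field $Z(t)$ is finite over $k(t)$, so its subfield
$Z$ is finitely generated over $k$ and has transcendence degree $\leq 1$.

In Case B, let $F\subseteq E$ be a finite field extension of $k$. Since
$k'/k$ is purely transcendental, $k'\otimes_kF$ is a field, and
$\Lambda\otimes_kF=(k'\otimes_kF)[T;\theta]$ is a domain. Its Ore
localization $\CQ\otimes_kF$ is a domain of dimension $[F:k]$ over $\CQ$,
hence a division ring. As $M$ is a nonzero module over this ring,
$[F:k]\leq\dim_\CQ M$. Since $E$ is algebraic over $k$, it follows that a
maximal subfield of $E$ is finite over $k$. Then $\dim_kE<\infty$
\cite[\S 15]{Lam}, contrary to our assumption. So Case B does not occur
here. $\Box$

\section{Centralizers and Eigenvalues in Domains of Gelfand-Kirillov
Dimension $<4$}\label{Smain}

From now on, $k=K(h)$ is a field of rational functions in one variable.

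\begin{lemma}\label{shift}
Let $F$ be a finite field extension of $k$. If $F$ has a $K$-automorphism
that sends $h$ to $h+\lambda$ with $\lambda\in K^*$, then $F=k$.
\end{lemma}

{\it Proof}. The branch points of $F/k$ on the affine line form a finite set
stable under translation by $\lambda$, so there are none. Let $d=[F:k]$, and
let $g$ be the genus of $F$. The Riemann-Hurwitz formula gives
$-2\leq 2g-2\leq -2d+(d-1)$. Hence $d=1$. $\Box$

\begin{proposition}\label{brauer}
Let $E$ be a division algebra of finite dimension over its centre $Z$, where
$Z$ is a finitely generated extension of $k$ of transcendence degree
$\leq 1$. Suppose that $E$ has a $K$-automorphism $\s$ with $\s(h)=h+1$.
Then $E=Z$, and $k$ is algebraically closed in $Z$.
\end{proposition}

{\it Proof}. The algebraic closure of $k$ in $Z$ is finite over $k$ and
$\s$-stable, so it is $k$ by Lemma \ref{shift}. If $Z=k$, then $E=Z$ by
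Tsen's theorem. Otherwise $Z=k(Y)$ for a smooth projective geometrically
connected curve $Y$ over $k$. Let $J$ be its Jacobian, and put
$\overline Y=Y\times_k\overline k$.

The automorphism $\s$ acts on $Y$ and $J$, compatibly with its action on
$k$. Hence it acts on the groups below, and the natural maps between them
are equivariant. Call an element {\em periodic} if its $\s$-orbit is finite.
The class $\alpha\in\Br(Z)$ of $E$ is fixed by $\s$. We must show that
$\alpha=0$. The standard facts on Brauer groups used below can be found in
\cite[Chapters 3 and 5]{CTS}.

{\it Step 1. Let $G$ be a finite commutative group scheme over $k$ on which
$\s$ acts compatibly. Then $H^1(k,G)$ has no nonzero periodic element.}

A periodic class is represented by a $G$-torsor to which a positive power of
$\s$ lifts. This torsor is a finite \'etale $k$-scheme, so a further power
preserves one of its connected components. By Lemma \ref{shift} that
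component is ${\rm Spec}\,k$. The torsor has a rational point and is trivial.

{\it Step 2. The class $\alpha$ lies in $\Br(Y)$.}

There is an exact sequence of residues
$$0\to\Br(Y)\to\Br(Z)\to\bigoplus_yH^1(k(y),\mathbb Q/\mathbb Z),$$
where $y$ runs over the closed points of $Y$. The finitely many points at
which $\alpha$ has a nonzero residue are permuted by $\s$. If $y$ is one of
them, a positive power of $\s$ fixes $y$ and the residue at $y$. Then
$k(y)=k$ by Lemma \ref{shift}, and the residue is a periodic element of
$H^1(k,\mathbb Z/n\mathbb Z)$ for some $n$. It vanishes by Step 1. So there
are no such points.

{\it Step 3. The class $\alpha$ is zero.}

Tsen's theorem gives $\Br(k)=0$ and $\Br(\overline Y)=0$. So the
Hochschild-Serre spectral sequence embeds $\Br(Y)$ in
$H^1(k,\Pic\overline Y)$. Consider the degree sequence
$0\to J(\overline k)\to\Pic\overline Y\to\mathbb Z\to 0$. We have
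$H^1(k,\mathbb Z)=0$, and $Y$ has a divisor of positive degree. Hence the map
$$H^1(k,J)\to H^1(k,\Pic\overline Y)$$
is surjective with finite kernel. A preimage $\beta$ of $\alpha$ is therefore
periodic. Choose $n\geq 1$ with $n\beta=0$, and consider the Kummer sequence
$$0\to J(k)/nJ(k)\to H^1(k,J[n])\to H^1(k,J)[n]\to 0.$$
By the Lang-N\'eron theorem \cite{LN}, the quotient of $J(k)$ by the group of
$K$-points of the $k/K$-trace of $J$ is finitely generated. That group of
points is divisible, so $J(k)/nJ(k)$ is finite. Hence a preimage of $\beta$
in $H^1(k,J[n])$ is periodic, and it is zero by Step 1. Thus $\beta=0$ and
$\alpha=0$. $\Box$

Let $\G$ be a division $K$-algebra, and let $h,b\in\G$ satisfy
$[h,b]=\lambda b$ with $b\neq 0$ and $\lambda\in K^*$. After replacing $h$ by
$-\lambda^{-1}h$, the inner automorphism $\s(x)=bxb^{-1}$ satisfies
$\s(h)=h+1$. The centralizer $C(h,\G)$ of $h$ in $\G$ is a $\s$-stable
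division algebra over $k=K(h)$. For a finite dimensional $k$-subspace $V$ of
$C(h,\G)$ containing $1$, put
\begin{equation}\label{Vn}
V_n=V\s(V)\cdots\s^{n-1}(V),\qquad r_n=\dim_kV_n.
\end{equation}

\begin{lemma}\label{stable}
If $r_{m+1}<2r_m$ for some $m\geq 1$, then the division algebra $E$ generated
by $V_m$ satisfies $\s(E)=E$.
\end{lemma}

{\it Proof}. If $y\in\s^m(V)\backslash E$, then $V_m+V_my$ is a direct sum
inside $V_{m+1}$, which is impossible. So $\s^m(V)\subseteq E$, and hence
$\s(E)\subseteq E$. Similarly, if $y\in V\backslash\s(E)$, then
$\s(V_m)+y\s(V_m)$ is a direct sum inside $V_{m+1}$. So $V\subseteq\s(E)$,
and hence $E\subseteq\s(E)$. $\Box$

{\bf Proof of Theorem \ref{main}}.

$1$. Let $b\in A$ be an eigenvector of $\ad h$ with a nonzero eigenvalue, and
use the notation above with $\G=Q(A)$. Let $U$ be any finite dimensional
$K$-subspace of $C(h)\subseteq A$ containing $1$. Put $V=kU$ and
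$\Phi=K+Kh+Ub\subseteq A$.

The $k$-span of $(Ub)^j$ is $V_jb^j$. The sum of the spaces $V_jb^j$ is
direct, because $\ad h$ acts on $V_jb^j$ as the scalar $-j$. For each $j$
with $n<j\leq 2n$, choose $r_j\geq r_n$ elements of $(Ub)^j$ that are left
linearly independent over $k$. Multiplying them on the left by
$1,h,\ldots,h^{n-1}$ gives
$$\dim_K\Phi^{3n}\geq n^2r_n.$$
Since $\GK(A)<4$, we obtain
\begin{equation}\label{subquad}
r_n=o(n^2).
\end{equation}

In particular, $r_{m+1}<2r_m$ for some $m\geq 1$. By Lemma \ref{stable}, the
division algebra $E$ generated by $V_m$ satisfies $\s(E)=E$. So each of the
spaces $W_i=\s^{mi}(V_m)$ generates $E$. In the notation of Proposition
\ref{gap},
$$X_n=\s^m(V_{mn}),\qquad W_0X_n=V_{m(n+1)}.$$
The first alternative of that proposition would give
$r_{m(n+1)}-r_{mn}\geq cn$ for all $n\geq 1$, contradicting (\ref{subquad}).
So the second alternative holds. By Proposition \ref{brauer}, $E$ is a field
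of transcendence degree $\leq 1$ over $k$ in which $k$ is algebraically
closed. Since $U\subseteq E$ and $U$ was arbitrary, statement 1 follows.

$2$. Suppose that $\ad h$ has a nonzero eigenvalue, where $h=f(a)$. Then
$a\notin K$, so $a$ is transcendental over $K$ and $[K(a):K(h)]=\deg f$. But
$a\in C(h)$, so $K(a)=K(h)$ by statement 1. Thus $\deg f=1$. $\Box$

\section{Noncommutative Domains of Gelfand-Kirillov Dimension $<3$ Satisfy
the $hcc$}\label{Shcc}

We use three known results.
\begin{itemize}
\item {\em If $A$ is a noncommutative domain with $\GK(A)<3$, then
$A\backslash Z(A)=\bigcup_{i=1}^5\D_i(A)$} \cite[Corollary 3.2]{Bav}.
\item {\em In an algebra with the ccc, commuting non-central elements $a,a'$
satisfy $C(a)=C(a')$ and $N(a)=N(a')$}
\cite[Corollary 4.2 and Proposition 4.5]{Bav}.
\item {\em Let $A$ be a finitely generated domain with $\GK(A)<3$, and let
$E$ be a division subalgebra of $Q(A)$. Then either $E$ is a field of
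transcendence degree $\leq 1$ over $K$, or $Q(A)$ is finite dimensional as a
left $E$-space} \cite{Bell1}.
\end{itemize}
The following lemma is a consequence of the last of these, in the manner of
\cite{BS}.

\begin{lemma}\label{ccc}
Let $A$ be a domain with $\GK(A)<3$ that has a non-central element which is
not generic. Then, for each $a\in A\backslash K$, the algebra $C(a)$ is
commutative and its elements are algebraic over $K(a)$.
\end{lemma}

{\it Proof}. There are $u,w\in A$ such that $v=[u,w]$ is nonzero and either
$[u,v]=0$ or $v=\lambda w$ with $\lambda\in K^*$. The claim concerns two
elements of $C(a)$ at a time. So we may assume that $A$ is generated by a
finite dimensional space $\Phi$ containing $1,u,w$. Put $\G=Q(A)$ and
$Z=Z(\G)$.

For $g\in Z[t]$, we have $[g(u),wv^{-1}]=g'(u)$ in the first case and
$wg(u)w^{-1}=g(u-\lambda)$ in the second. So $u$ can have no minimal
polynomial over $Z$. The powers of $w$ are left linearly independent over
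$C(u,\G)$. Indeed, in the first case $(\ad u)^j(w^j)=j!\,v^j$ and
$(\ad u)^{j+1}(w^j)=0$, and in the second they are eigenvectors with distinct
eigenvalues. Therefore the monomials $u^iw^j$ are linearly independent over
$Z$.

Suppose that $z\in Z\backslash K$, and write $z=q^{-1}p$ with
$p,q\in\Phi^l$. The $K(z)$-span of $\Phi^n$ has dimension at least $n^2/4$.
Since $q(\Phi^n+z\Phi^n)\subseteq\Phi^{n+l}$, Lemma \ref{rank} applied to
left multiplication by $z$ gives
$$\dim_K\Phi^{n+l}-\dim_K\Phi^n\geq n^2/4.$$
This contradicts $\GK(A)<3$. Hence $Z=K$.

Let $E=C(a,\G)$. The algebra $\G\otimes_K\G^{op}$ is simple, so it acts
faithfully on $\G$. Hence $K[a]\otimes_K\G^{op}$ embeds in the ring of
endomorphisms of the left $E$-space $\G$. If this space had finite dimension
$n$, its endomorphism ring would have dimension $n$ over the division ring
$\G^{op}$ of right multiplications. This is impossible, as $a$ is
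transcendental. By Bell's theorem, $E$ is a field of transcendence degree
$1$. $\Box$

{\bf Proof of Theorem \ref{hcc}}.

If all non-central elements are generic, there is nothing to prove.
Otherwise Lemma \ref{ccc} shows that $Z(A)=K$ and that $A$ satisfies the
{\em ccc}. Let $a\notin K$. All non-scalar elements $a'$ of $C(a)$ have the
same algebras $C(a')$ and $N(a')$. So if one of them lies in $\D_1(A)$ or in
$\D_2(A)$, then all of them lie in that set.

It remains to show that two semi-simple elements $h,h'\in C(a)$ satisfy
$h'\in K^*h+K$. By Lemma \ref{ccc}, each is algebraic over the field
generated by the other. Theorem \ref{main}.(1) then gives $K(h)=K(h')$.
Choose nonzero $p,q\in A$ with $[h,p]=\lambda p$ and $[h',q]=\mu q$, where
$\lambda,\mu\in K^*$. Conjugation by $p$ acts on $K(h)$ as a translation of
$h$, and conjugation by $q$ acts as a translation of $h'$. Every nonzero
power of the first automorphism has the pole of $h$ as its only fixed point
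on the projective line, and similarly for the second.

Suppose that the two poles differ. Then the elements $p^iq^j$, $i,j\geq 0$,
induce pairwise distinct automorphisms of $K(h)$. So they are eigenvectors
with distinct eigenvalues for right multiplication by $h$ on the left
$K(h)$-space $Q(A)$. It follows that the monomials $h^lp^iq^j$ are linearly
independent over $K$, contradicting $\GK(A)<3$. Hence the poles coincide and
$h'\in K^*h+K$. This proves the {\em hcc}.

Finally, $a$ and $f(a)$ commute, so $C(f(a))=C(a)$ and $N(f(a))=N(a)$. By
Theorem \ref{main}.(2), $f(a)$ is not semi-simple. This determines the type
of $f(a)$ as stated. $\Box$

{\it Example}. Let $A=K[h,z][x;\tau]$, where $\tau(h)=h-1$ and $\tau(z)=-z$.
This is a domain with $\GK(A)=3$. The elements $h$ and $h+z$ commute, and
$$[h,x]=x,\qquad [h+z,x^2]=2x^2.$$
For every $\alpha\in K$ we have $[h+z-\alpha h,x]=(1-\alpha+2z)x\neq 0$. So
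$h+z\notin K^*h+Z(A)$, and $A$ does not satisfy the {\em hcc}.

\section{Filtered Algebras and Their Division Rings}\label{Sfilt}

\begin{proposition}\label{free}
Let $\G$ be a division $K$-algebra, and let $\deg f>1$. Suppose that $a\in\G$
satisfies $C(f(a),\G)=C(a,\G)$, and that $[f(a),b]=\lambda b$ with $b\neq 0$
and $\lambda\in K^*$. Then $b$ and $ab$ generate a free algebra of rank two,
and $\G$ contains an infinite strictly increasing chain of subfields
containing $K$.
\end{proposition}

{\it Proof}. Use the notation (\ref{Vn}) with $h=-\lambda^{-1}f(a)$ and
$V=k+ka$. Here $a\notin k$, since $\deg f>1$. By hypothesis $a$ is central in
$C(h,\G)$, and hence so are all the elements $\s^i(a)$. Thus $V_m$ generates
a finite field extension $F_m\neq k$ of $k$. By Lemmas \ref{shift} and
\ref{stable}, the inequality $r_{m+1}<2r_m$ never holds. So $r_n=2^n$ for all
$n$, and the chain $F_1\subseteq F_2\subseteq\cdots$ does not stabilize.

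The $2^n$ words of length $n$ in $b$ and $ab$ span $V_nb^n$ over $k$, so they
are linearly independent. Words of different lengths lie in different
eigenspaces of $\ad h$. $\Box$

{\bf Proof of Theorem \ref{filt}}.

Put $\delta=\ad a$, and let $\deg$ be the degree function of the filtration.

$1$. We shorten the degree argument of \cite{Bav}. Suppose that $\ad f(a)$
has a nonzero eigenspace $M$ with eigenvalue $\lambda\neq 0$. Then
$\delta(M)\subseteq M$. For $0\neq x\in M$, we have
$\deg[f(a),x]=\deg x<d\deg a+\deg x$. So the leading term $\bar x$ commutes
with $\bar a^{\,d}$, and hence with $\bar a$.

Choose $0\neq x\in M$ of least degree, and put $y=\delta(x)\in M$. If
$f=\sum c_jt^j$, then
$$\lambda x=[f(a),x]=\sum_jc_j\sum_{i=0}^{j-1}a^iya^{j-1-i}.$$
So $y\neq 0$, and the right-hand side has leading term
$dc_d\,\bar a^{\,d-1}\bar y$. Therefore $\deg y<\deg x$, a contradiction.

$2$. The algebra $B$ is a Noetherian domain, and $\deg$ extends to
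$\G=Q(B)$. The elements $1+y$ with $\deg y<0$ form a normal subgroup of
$\G^*$. The nonzero elements of $B$ commute modulo this subgroup, and they
generate $\G^*$. Hence
\begin{equation}\label{drop}
\deg[x,y]<\deg x+\deg y\quad{\rm for\;all}\;\;x,y\in\G^*.
\end{equation}

We may assume that $a\notin K$. We claim that $C(f(a),\G)=C(a,\G)$. Let $\nu$
be the minimum of $\deg(a-\alpha)$ over the roots $\alpha$ of $f'$. Since
$\delta=\ad(a-\alpha)$, inequality (\ref{drop}) gives
$\deg\delta(y)<\deg y+\nu$ for all $y\neq 0$. For $i\geq 2$, the element
$f^{(i)}(a)f'(a)^{-1}$ is a linear combination of products of $i-1$ factors
of the form $(a-\alpha)^{-1}$. So its degree is at most $-(i-1)\nu$. Now let
$\delta(x)\neq 0$. In the Taylor formula
$$[f(a),x]=\sum_{i\geq 1}\frac{1}{i!}\,\delta^i(x)f^{(i)}(a),$$
the first term has strictly larger degree than every other term. So
$[f(a),x]\neq 0$, which proves the claim.

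By Proposition \ref{free}, it now suffices to show that $\G$ has no infinite
chain of subfields $K\subseteq F_1\subsetneq F_2\subsetneq\cdots$. We recall
the argument of Resco, Small and Wadsworth \cite{RSW}. Let $F$ be the union
of such a chain. The algebra $B\otimes_KF$ is Noetherian, since its
associated graded algebra is. So its localization $\G\otimes_KF$ is
Noetherian. The kernels $I_n$ of the maps
$\G\otimes_KF\to\G\otimes_{F_n}F$ form an increasing chain of left ideals.
For $x\in F_{n+1}\backslash F_n$, the element $x\otimes 1-1\otimes x$ lies in
$I_{n+1}\backslash I_n$. This is a contradiction. $\Box$

{\it Example}. Let $\gr B$ be a quantum affine space whose parameters
generate a torsion-free subgroup of $K^*$. Then the hypothesis of Theorem
\ref{filt}.(1) always holds. Indeed, let $y=[\bar a,u]\neq 0$. In
$[\bar a^{\,d},u]=\sum_i\bar a^{\,i}y\bar a^{\,d-1-i}$, the coefficient of the
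largest monomial is a nonzero multiple of $1+q+\cdots+q^{d-1}$ for some $q$
in that subgroup. This sum is not zero.

\section{A Domain of Subexponential Growth for Which Dixmier's Problem 6 Has
a Negative Answer}\label{Scounter}

Let $\mathfrak g$ be the non-negative part of the centreless Ramond Lie
superalgebra. It has even basis elements $L_n$ and odd basis elements $G_n$,
$n\geq 0$. Its enveloping algebra $U$ is defined by the relations
$$[L_m,L_n]=(m-n)L_{m+n},\quad
[L_m,G_n]=\Big(\frac m2-n\Big)G_{m+n},\quad
G_mG_n+G_nG_m=2L_{m+n}.$$
By the Poincar\'e-Birkhoff-Witt (PBW) theorem, $U$ has a basis of ordered
monomials in which each $G_n$ occurs at most once. We regard $U$ as an
ordinary associative algebra, so $\ad$ always refers to the ordinary
commutator. Zero divisors in enveloping algebras of Lie superalgebras were
studied by Aubry and Lemaire \cite{AL}. In the present case there is a direct
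argument.

\begin{lemma}\label{ramond}
Filter $U$ by putting $\deg G_n=1$ and $\deg L_n=2$. Then $\gr U$ is a domain.
\end{lemma}

{\it Proof}. By the PBW theorem, $\gr U$ is the Clifford algebra over
$R=K[L_0,L_1,\ldots]$ with generators $G_n$ and relations
$G_mG_n+G_nG_m=2L_{m+n}$. It is free over $R$, so it embeds in the
corresponding Clifford algebra over the field of fractions $F$ of $R$.

Put $H_j=\det(L_{p+q})_{0\leq p,q\leq j}$ and $H_{-1}=1$. Expansion in the
last variable gives
$$d_j:=H_j/H_{j-1}\in L_{2j}+K(L_0,\ldots,L_{2j-1}).$$
In particular, each $H_j$ is nonzero. The elements $d_0,d_1,\ldots$ are
algebraically independent over $F_0=K(L_1,L_3,\ldots)$, and they generate
$F$ over $F_0$. Gram-Schmidt orthogonalization produces pairwise
anticommuting generators $e_j$ with $e_j^2=d_j$. Hence the Clifford algebra
over $F$ is the localization of the skew polynomial ring
$$F_0\langle e_0,e_1,\ldots\,|\,e_ie_j=-e_je_i,\;i\neq j\rangle$$
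at the nonzero elements of its central subring $F_0[e_0^2,e_1^2,\ldots]$.
This ring is a domain. $\Box$

{\bf Proof of Theorem \ref{counter}}.

Let $A$ be the subalgebra of $U$ generated by $a=G_0$ and $b=G_1$, with the
induced filtration. By Lemma \ref{ramond}, $\gr A$ and $A$ are domains, and
the component of degree zero is $K$. Assign weight $n$ to $L_n$ and $G_n$.
Then $A=\bigoplus_{n\geq 0}A(n)$ is graded by weight, and $A(0)=K[a]$. Since
$a^2=L_0$, the derivation $\ad a^2$ acts on $A(n)$ as the scalar $-n$. So
$[a^2,b]=-b$, and $a^2$ is strongly semi-simple.

A word of length $\leq n$ in $a,b$ has weight $\leq n$ and degree $\leq n$.
It is therefore a linear combination of products $G_0^iw$, where $i\leq n$
and $w$ is a PBW monomial of weight $\leq n$ in the generators of positive
weight. Such a monomial is determined by a pair of partitions of integers
$\leq n$. So, with $p$ the partition function,
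$$\dim_K(K+Ka+Kb)^n\leq(n+1)\Big(\sum_{j\leq n}p(j)\Big)^2=e^{O(\sqrt n)}.$$

The derivation $\ad a$ preserves each $A(n)$ and vanishes on $A(0)$. Suppose
that $[a,x]=\mu x$ with $\mu\in K$, $0\neq x\in A(n)$ and $n>0$. Then
$ax=x(a+\mu)$, so
$$-nx=[a^2,x]=x(2\mu a+\mu^2).$$
This gives $2\mu a+\mu^2=-n$, which is impossible. Thus $\ad a-\mu$ is
injective on $A(n)$ for all $\mu\in K$ and all $n>0$. Hence
$N(a)=D(a)=C(a)=K[a]$, and $a$ is generic. $\Box$

Theorems \ref{main} and \ref{counter} leave one range undecided.

{\bf Question}. {\em Can $\ad f(a)$, with $\deg f>1$, have a nonzero
eigenvalue in a domain $A$ with $4\leq\GK(A)<\infty$?}

By Proposition \ref{free}, in any such example some element of $Q(A)$
commutes with $f(a)$ but not with $a$.

\end{document}
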